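\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\newenvironment{rem}{\begin{remark}\rm }{\end{remark}}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\Box$\par\medskip}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Asymptotically good quantum memories on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Keywords}: quantum memory, fault tolerance, geometric locality,
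weight enumerator.

{\bf AMS classification}: 81P73 (primary), 81P68, 94B65 (secondary).

\begin{abstract}
We prove that a line of $n$ qubits, operated with noisy
nearest-neighbor Clifford gates and measurements, can store $Rn$ qubits
for a time exponential in $n$. Any rate $R<1$ is allowed, and the noise
threshold does not depend on $n$. No memory on $n$ qubits does better,
up to the constant in the exponent. We first establish an inequality
that carries the weight enumerator of undetected faults through one
level of concatenation. We then show that a random stabilizer code
contracts this enumerator, even if its checks are measured in a naive
way. The circuit uses no feedback. Its existence is shown by averaging,
and its decoder is not efficient.
\end{abstract}

\section{Introduction}

Geometric locality severely limits quantum codes. A stabilizer code with
local checks on a line has bounded distance \cite{BT}, and in the plane
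its parameters obey $kd^2=O(n)$ \cite{BPT}. A local \emph{circuit} is
less constrained, since it can take its time to measure nonlocal checks.
However, noise acts during all that time. This raises the question of
how much quantum information a given volume can store, and how reliably
\cite{BFS,GB}. Two quantities are at stake: (i) the rate, or number of
stored qubits per physical qubit, and (ii) the decay of the failure
probability with the number $n$ of physical qubits. The best one can hope
for is a constant rate together with a decay $\exp(-\Omega(n))$. We call
such a memory \emph{asymptotically good}.

Without geometric constraints, memories of this quality are provided by
good LDPC codes with single-shot decoders \cite{Gu,BHKT}. With local
gates, the classical threshold theorems \cite{AB,Got} give a vanishing
rate. Pattison, Krishna and Preskill \cite{PKP} reach, on a planar
bilayer, a rate $\Omega(1/\log^2n)$ and a failure probability
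$\exp(-\Omega(n/\log^2n))$. Gidney and Bergamaschi \cite{GB} obtained
the first constant rate. On a line they have rate $1/20$ and failure
probability
\[
\exp\bigl(-\exp(\Omega(\log^{1/3}n))\bigr)
\]
per cycle. In the other direction, Baspin, Fawzi and Shayeghi \cite{BFS}
proved a tradeoff between (i) and (ii) which rules out asymptotically
good memories when error correction has bounded depth. For deep circuits
the problem has, to our knowledge, remained open in every dimension.

We solve it in the most restrictive geometry, with the notion of memory
used in \cite{GB}. Theorem \ref{t.main} gives a memory on a line with
any rate $R<1$ and failure probability at most $(\eps/\eps_0)^{cn}$ per
period, where $\eps$ is the noise strength. By Proposition \ref{p.opt}
this dependence on $n$ and $\eps$ is optimal up to the constants. The
price is that the construction is not explicit, and that we have neither
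the efficient decoder nor the universal computation of \cite{GB}.

Several ingredients are borrowed. The scheme is a hierarchy of
simulations \cite{Gacs,AB}, analyzed through extended rectangles
\cite{AGP}. The rates of the codes increase to one along the hierarchy,
as in Yamasaki and Koashi \cite{YK}. As in \cite{GB}, each level performs
only Pauli measurements and reserves some qubits to mediate the
measurements of the next level. Our measurement gadget is a version of
Shor's \cite{Shor}; see also \cite{WY}. Random stabilizer codes go back
to \cite{CRSS}, and were considered with noisy syndrome extraction in
\cite{CMRC}. Faults of a stabilizer circuit are treated as errors of a
linear code, as in \cite{BFHS}, and we use the union bound over
irreducible undetected errors of \cite{DKLP,DKP}.

The new point is the object passed from one level to the next. If a
block of high rate is recorded only as ``working'' or ``failed'', then a
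few faults count as the loss of all its qubits, and this waste
accumulates over the levels. We keep instead a weight for each logical
error separately. Only the \emph{total} weight has to be small, however
many qubits the errors affect. A random code with $r$ checks then brings
the total weight down to about $2^{-r}$ (Theorem \ref{t.step}), and at
the last level $r$ can be proportional to $n$.

\section{Basic definitions and notation}

\subsection{Circuits, noise, memories}

A \emph{physical circuit} acts on $n$ qubits placed on a line. At each
time step the line is partitioned into \emph{physical locations}, each
made of one qubit or of two adjacent qubits. A location carries a
Clifford gate, possibly the identity, or a $Z$ measurement of a single
qubit, which is left in the observed state. The operations are fixed in
advance. The reported outcomes are written in a noiseless classical
record.

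\begin{definition}\label{d.noise}
A random set $\cF$ of locations is {\bf local stochastic} of strength
$\eps$ if $\PP(\cF\supset A)\le\eps^{|A|}$ for every set $A$ of
locations.
\end{definition}
The locations of $\cF$ are faulty. Their operations are replaced by
arbitrary operations on the same qubits and a common environment, and
a faulty measurement may report any bit.

\begin{definition}\label{d.mem}
A {\bf memory} for $k$ qubits consists of a physical circuit, called its
period, an encoding isometry of $k$ qubits into the line, and, for each
$T\ge1$, a decoding channel acting on the line and on the record of $T$
periods. Encoding and decoding are noiseless.

A set of locations in $T$ periods is {\bf harmless} if, whatever the
faulty operations on this set, the encoding followed by the $T$ periods
and the decoding is the identity channel. The {\bf failure probability}
is the probability that $\cF$ is not harmless.
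\end{definition}
The failure probability bounds half the diamond distance between the
resulting channel and the identity.

\subsection{Pauli operators}

Pauli operators on $N$ qubits, up to phases, form the vector space
$V_N=\FF^{2N}$. We use the same letter for an operator and its class,
and write classes additively. The symplectic form $[u,v]$ is $0$ if
$u$ and $v$ commute and $1$ otherwise. For a set $H$ of qubits, $u|_H$
agrees with $u$ on $H$ and is the identity elsewhere. Measuring a
Hermitian Pauli operator $P$ with outcome $y\in\FF$ applies
$\Pi_P(y)=(\one+(-1)^yP)/2$, and
\begin{equation}\label{e.comm}
\Pi_P(y)\,e\;=\;e\,\Pi_P\bigl(y+[e,P]\bigr)
\end{equation}
for every Pauli operator $e$.

We need two standard facts. First, the Clifford group acts on $V_N$ as
the full symplectic group, so a uniform Clifford operator induces a
uniform symplectic map. Second, by Witt's theorem \cite{Tay}, an
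injective linear map from a subspace of $V_N$ into $V_N$ which preserves
the form extends to a symplectic map.

\subsection{Register circuits and their weight enumerators}

All levels of the construction are described in one model. An
\emph{$m$-circuit} acts on a row of \emph{registers} of $m$ qubits each,
and is a finite sequence of \emph{layers}. Each layer partitions the row
into \emph{locations}, made of $\nu=1$ or $\nu=2$ adjacent registers. A
location measures a tensor product $P$ of at most three single-qubit
Pauli operators on its registers; it is idle if $P=\one$. The pair
$(\nu,P)$ is the \emph{type} of the location. Between layers we allow
noiseless \emph{corrections}, that is, Pauli operators which depend on
the outcomes reported so far. They will be removed from the physical
circuit in Section \ref{s.main}.

A \emph{fault} at a location is an element $(e,b)$ of
$\Phi_\nu=V_{\nu m}\oplus\FF$. With this fault, the location applies
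$e\,\Pi_P(y+b)$ when it reports $y$. A \emph{pattern} $f$ is a set
$\supp f$ of locations together with a fault at each of them. The zero
fault is allowed, and $|f|$ is the size of $\supp f$. Linear maps are
applied to patterns after extending them by zero.

Two locations are \emph{linked} if they lie in consecutive layers and
share a register. A restriction of $f$ to part of its support is
\emph{closed} if this part is not linked to the rest of $\supp f$.

\begin{definition}\label{d.scheme}
A {\bf storage scheme} is an $m$-circuit $C$, with a noiseless encoding
of $k$ qubits and a noiseless readout which measures all but $k$ output
qubits, having the following property. There are a function $\sigma$ of
the full record of outcomes and linear maps $D$ and $G$ of the faults,
with $G$ taking values in $V_k$, such that under any pattern $f$ the
Kraus operator of each record
\begin{itemize}
\item[(i)] is a scalar multiple of the Pauli operator $G(f)$, and
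\item[(ii)] vanishes unless $\sigma({\rm record})=D(f)$.
\end{itemize}
\end{definition}
Thus $D(f)$ is the observed syndrome and $G(f)$ is the logical error.
Both are determined by the Kraus operators. The \emph{trivial scheme} is
a single register of $k$ qubits which is idle during $T$ layers. It has
$D=0$, and $G$ is the sum of the Pauli parts of the faults.

\begin{definition}\label{d.crit}
A pattern $f$ is {\bf null} if $D(f)=0$ and $G(f)=0$. It is {\bf
critical} if $D(f)=0$, $G(f)\ne0$, and no nonempty closed restriction of
$f$ is null.
\end{definition}

A \emph{weight} for $m$-circuits is a function
$w:\Phi_1\sqcup\Phi_2\to[0,\infty)$. Its \emph{mass} $\|w\|$ is the sum
of its values. The weight $w(f)$ of a pattern is the product of the
weights of its faults, over $\supp f$. The \emph{weight enumerator} of a
storage scheme is
\begin{equation}\label{e.W}
W(C,w)\;=\;\sum_{f\ \rm critical}w(f)\;.
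\end{equation}
We write $w^{(z)}$ for the weight which is constant and equal to $z$.

\subsection{Transformations of circuits}\label{s.trans}

Fix integers $m\ge3$, $Q\ge1$, $r\ge1$, and put
\begin{equation}\label{e.par}
N=Q(m-2)\;,\qquad m'=N-r\;,\qquad K=144\,r^2NQ^2\;.
\end{equation}
We assume $m'\ge2$. Given a Clifford operator $U$ on $N$ qubits, we
transform any $m'$-circuit $C'$ into an $m$-circuit $C=\cT_UC'$.

\paragraph{Blocks.}
Each register of $C'$ is replaced by a \emph{block} of $Q$ consecutive
registers of $C$. Each of these has two ancillas and $m-2$ data qubits,
so a block has $N$ data qubits. A state $|\xi\rangle$ of $m'$ qubits is
encoded in them as $U(|0\rangle^{\otimes r}\otimes|\xi\rangle)$. The
ancillas start in $|0\rangle$. The checks are $g_i=UZ_iU^\dagger$, for
$1\le i\le r$. We denote by $S\subset V_N$ their span and by $S^\perp$
its symplectic complement. For a Pauli operator $P$ on registers of
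$C'$, $\bar P$ is its encoded version, obtained by conjugating with $U$
on each block.

\paragraph{Gadgets.}
Let $A$ be a Hermitian Pauli operator on the data qubits of one block or
of two adjacent blocks. List these qubits in a fixed order. In the case
of two blocks \emph{the list alternates between the blocks}. Insert
dummy entries, each assigned to a register, so that consecutive entries
lie in equal or adjacent registers. This gives $s\le4NQ$ entries. Write
$A=\pm A_1\cdots A_s$, where $A_i$ acts on the $i$th entry and
$A_i=\one$ for a dummy. For $i<s$, let $a_i$ be the first or the second
ancilla of the register of entry $i$, according to the parity of $i$.

The \emph{gadget} for $A$ measures, for $i=1,\dots,s$ in turn and in
three successive layers,
\[
X_{a_i}\;,\qquad M_i=Z_{a_{i-1}}A_i\,Z_{a_i}\;,\qquad X_{a_{i-1}}\;,
\]
with outcomes $x_i$, $y_i$ and $x'_{i-1}$. Factors involving $a_0$ or
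$a_s$ are omitted. In these three layers the registers of entries $i-1$
and $i$ form one location, and each other register is an idle location.
We pad the gadget with idle layers to length $12NQ$, and end it with the
correction
\begin{equation}\label{e.corr}
\prod_i A_i^{\theta_i}\;,\qquad \theta_i=\sum_{l<i}(x_l+x'_l)\;.
\end{equation}
The \emph{result} of the gadget is $\sum_iy_i$, plus $1$ if the sign in
$A$ is negative. The arrangement of the locations does not depend on $A$.

\paragraph{Steps.}
A \emph{round} on a block consists of the gadgets for $g_1,\dots,g_r$.
Each layer of $C'$ is replaced by a \emph{step}, during which the blocks
of each location of type $(\nu,P)$ perform
\begin{itemize}
\item $r$ \emph{cycles}, each made of the gadget for $\bar P$ followed
by a round on each block, and then
\item a \emph{buffer} of $2r$ rounds on each block.
\end{itemize}
The outcome reported for the location is the result of its first
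$\bar P$-gadget. The corrections of $C'$ are applied in encoded form
between steps. A step has at most $48r^2NQ$ layers.

\paragraph{Readout.}
If $C'$ has an encoding and a readout, we compose the encoding with the
one above. The readout of $C$ applies $U^\dagger$ to each block, measures
in the $Z$ basis the ancillas and the first $r$ data qubits, and then
performs the readout of $C'$. The \emph{local detectors} of $C$ are the
following bits: the results of all $g_i$-gadgets; the $r$ data bits read
out from each block; and, for each location of $C'$, the sums of its
first $\bar P$-result with each later one.

\section{Results}

Our main result is the following.

\begin{theorem}\label{t.main}
Let $R,E>0$ with $R+E<1$. There exist $\eps_0,c>0$ and $n_0$ such that,
for every $n\ge n_0$, there is a memory on a line of $n$ qubits with the
following properties.
\begin{itemize}
\item[(a)] It stores at least $Rn$ qubits, and its period has $O(n^7)$
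time steps.
\item[(b)] For every $T\ge1$ and every local stochastic noise of
strength $\eps\le\eps_0$, its failure probability after $T$ periods is
at most
\begin{equation}\label{e.main}
T\;2^{-En}\,(\eps/\eps_0)^{cn}\;.
\end{equation}
\end{itemize}
The memory, including its decoder, does not depend on the noise.
\end{theorem}

Since a box of any dimension has a Hamiltonian path, the theorem holds
for such boxes as well. An elementary argument shows that the form of
(\ref{e.main}) cannot be improved, whatever the geometry. Lower bounds
of this kind are studied in \cite{BHT}.

\begin{proposition}\label{p.opt}
Suppose that the locations are faulty independently with probability
$\eps$, and that a faulty location leaves its qubits maximally mixed.
Then any memory for $k\ge1$ qubits on $n$ physical qubits has, after $t$
time steps, entanglement fidelity at most
$1-\frac14\min\{1,t\eps^n\}$.
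\end{proposition}

Together, the two statements determine the cost of storage on a line.

\begin{corollary}\label{r.cost}
Fix a small enough $\eps>0$. For $k,t\ge1$ and $0<\delta<1/4$, the least
number of qubits on a line needed to store $k$ qubits during at least
$t$ time steps, with failure probability at most $\delta$ under every
local stochastic noise of strength $\eps$, is of order
$k+\log(t/\delta)$.
\end{corollary}

\begin{rem}
The memory of Theorem \ref{t.main} also corrects any set $A$ of fewer
than $cn$ faults, wherever they occur. To see this, let $\cF=A$ with
probability $\eps^{|A|}$ and $\cF=\emptyset$ otherwise, and let
$\eps\to0$ in (\ref{e.main}).
\end{rem}

\begin{rem}
There is no conflict with \cite{BFS}. The lower bound on the overhead
proved there decreases with the depth allowed for error correction. Here
the period is long, and the final decoding is unrestricted.
\end{rem}

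\begin{rem}
The record of outcomes and the final decoding are noiseless, as in
\cite{GB}. Our decoder is a minimum-weight search, for which we know no
efficient algorithm. The threshold $\eps_0$ is very small, and we have
optimized neither it nor the period.
\end{rem}

Theorem \ref{t.main} rests on two statements about weight enumerators.
The first is the usual union bound. Given the syndrome $D(f)$, the
\emph{minimum-weight decoder} chooses, by a fixed rule, a pattern
$\hat f$ of least size with $D(\hat f)=D(f)$, and applies $G(\hat f)$.

\begin{proposition}\label{p.dec}
Let $C$ be a storage scheme and $\cF$ a local stochastic set of its
locations, of strength $p\le1$. Except on an event of probability at most
$W(C,w^{(2\sqrt p\,)})$, we have $G(\hat f)=G(f)$ for all patterns $f$
supported in $\cF$.
\end{proposition}

The second describes the effect of one level of concatenation.

\begin{theorem}\label{t.step}
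Fix parameters as in (\ref{e.par}) and a set $\Theta$ of types for
$m'$-circuits. For each $U$ there is a map $\cR_U$, from weights for
$m$-circuits to weights for $m'$-circuits, whose components are
polynomials with nonnegative integer coefficients, and such that the
following holds.
\begin{itemize}
\item[(a)] If $C'$ is a storage scheme with types in $\Theta$, then
$\cT_UC'$ is a storage scheme and, for every weight $w$,
\begin{equation}\label{e.step}
W(\cT_UC',w)\;\le\;W(C',\cR_Uw)\;.
\end{equation}
\item[(b)] Assume that $N\ge3r$ or that $\Theta=\{(1,\one)\}$. If
$4K\|w\|\le1$ and $U$ is uniformly distributed, then
\begin{equation}\label{e.contr}
\mathbb{E}\,\|\cR_Uw\|\;\le\;66\,|\Theta|\,2^{-r}\;.
\end{equation}
\end{itemize}
\end{theorem}

No assumption is made on how the mass of $w$ is distributed. In
particular, it may sit on errors which affect every qubit of a register.
Likewise, one fault in a gadget may spread over much of a block. Part (b)
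says that a random code is indifferent to both.

\section{Proofs}

\subsection{Proof of Proposition \ref{p.dec}}

Suppose that $f$ is supported in $\cF$ and $G(\hat f)\ne G(f)$. We may
discard the zero faults from $f$, and $\hat f$ has none. Let $h$ be the
pattern formed by the nonzero faults of $f+\hat f$, so that $D(h)=0$ and
$G(h)\neq0$. Among the restrictions of $h$ with these two properties
choose one, $h'$, whose support $A$ is minimal. No nonempty restriction
of $h'$ is null, for it could be deleted. Hence $h'$ is critical.

The sum $\hat f+h'$ has the same syndrome as $\hat f$. It agrees with
$f$ on $A$ and with $\hat f$ elsewhere. By the minimality of $\hat f$,
\[
|A\cap\supp f|\;\ge\;|A\cap\supp\hat f|\;.
\]
These two sets cover $A$, so at least half of $A$ lies in $\cF$. For a
given critical pattern, this has probability at most
$2^{|A|}p^{|A|/2}$. Summing over critical patterns gives the claim.

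\subsection{Proof of Theorem \ref{t.step}, part (a)}\label{s.a}

We first describe a faulty gadget.

\begin{lemma}\label{l.gadget}
Run the gadget for $A$ with a pattern $h$, starting with the ancillas in
a product state. For all values of the outcomes, the ancillas end in a
product state and the data qubits are acted on by a scalar multiple of
$e\,\Pi_A(y+b)$, where $y$ is the result. The pair $(e,b)$ is linear in
$h$ and independent of the outcomes. Moreover,
\begin{equation}\label{e.hook}
e\;=\;e^0+A|_H\;,
\end{equation}
where $e^0$ and $H$ are determined by $h$ and do not depend on $A$. The
set $H$ is the symmetric difference of at most $3|h|$ final segments of
the list of data qubits.
\end{lemma}

\begin{proof}
Each use of an ancilla begins and ends with an $X$ measurement, so the
uses can be regarded as distinct ancillas $a_1,\dots,a_{s-1}$. Suppose
first that there are no faults. Up to a scalar, the measurements act on
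the data as $\langle x'|\prod_i\Pi_{M_i}(y_i)|x\rangle$, where
$|x\rangle$ and $|x'\rangle$ are eigenstates of the $X_{a_i}$. Expanding
the product gives
\[
2^{-s}\sum_{\eta}\;\prod_i\bigl((-1)^{y_i}A_i\bigr)^{\eta_i}\;,
\]
where $\eta\in\FF^s$ is subject to $\eta_i+\eta_{i+1}=x_i+x'_i$ for all
$i<s$. There are two solutions, namely $\theta$ from (\ref{e.corr}) and
its complement. The sum is therefore proportional to
$\prod_iA_i^{\theta_i}\,\Pi_A(y)$, and the correction removes the first
factor.

Now move the Pauli parts of the faults forward, using (\ref{e.comm}).
An error on a data qubit reaches the end of the gadget, where it
contributes to $e^0$, and may flip some $y_i$. On an ancilla which is
not in use, an error only changes its product state. On $a_i$ between
its two $X$ measurements, an $X$ error may flip $y_i$ and $y_{i+1}$, and
a $Z$ error flips $x'_i$.

Thus all other effects of the faults are flips of outcomes. Flipping
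$y_i$ flips the result. Flipping $x_i$ or $x'_i$ changes $\theta_l$ for
all $l>i$, and so multiplies the correction by the restriction of $A$ to
a final segment. At most two ancillas are in use at a time, and a
location reports one outcome. Each location of $h$ therefore produces at
most three such segments.
\end{proof}

Let $f$ be a pattern of $C=\cT_UC'$ and $t$ a time between gadgets. The
\emph{accumulated error} $e_f(t)$ is the sum of the errors
(\ref{e.hook}) of all gadgets completed by time $t$. The \emph{flip} of a
gadget for $A$ starting at $t$ is $b+[e_f(t),A]$, with $b$ as in the
lemma. The flip of the $i$th bit read out from a block is the symplectic
product of the final accumulated error with $g_i$. Let $d(f)$ be the
vector obtained by evaluating the local detectors on the flips. All
these quantities are linear in $f$.

The \emph{rectangle} of a location $\ell$ of $C'$ consists of the
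locations of $C$ on the blocks of $\ell$, during the step of $\ell$ and
during the preceding buffers. It lasts for at most $6r^2$ gadgets and
involves at most $2Q$ registers. Hence it has at most $K$ locations.
Rectangles of the same type are identified with each other; in the first
step the preceding buffers are simply absent.

Let $\rho$ be the linear map which undoes $U$ on each block and drops
the first $r$ qubits. It satisfies $[e,\bar P]=[\rho e,P]$. For a pattern
$h$ in the rectangle of $\ell$, define a fault of $C'$ at $\ell$ by
\begin{equation}\label{e.psi}
\psi(h)\;=\;(\rho e,\beta)\;,
\end{equation}
where $e$ is the accumulated error of $h$ at the end of the rectangle,
and $\beta$ is the flip of the first $\bar P$-gadget of $\ell$.

\begin{lemma}\label{l.sim}
$C$ is a storage scheme. Suppose that $f=\sum_\ell h_\ell$, with $h_\ell$
in the rectangle of $\ell$, and let $F$ have the fault $\psi(h_\ell)$ at
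each $\ell$. Then
\begin{equation}\label{e.DG}
D(f)=\bigl(d(f),D'(F)\bigr)\;,\qquad G(f)=G'(F)\;,
\end{equation}
where $D'$ and $G'$ are the maps of $C'$.
\end{lemma}

\begin{proof}
Conjugate each block by $U^\dagger$. Its data then split into $r$ check
qubits and a register of $C'$. By Lemma \ref{l.gadget}, apart from Pauli
errors and flipped results, a $g_i$-gadget measures $Z$ on the $i$th
check qubit and a $\bar P$-gadget measures $P$.

The check qubits start in $|0\rangle$ and stay in basis states.
Therefore the results of the $g_i$-gadgets and the readout bits are
equal to their flips. Next consider the $r$ measurements of $P$ in one
location. Once the errors have been moved past them, the product of the
projectors vanishes unless result plus flip is the same for all $r$. In
that case it is a single projector. So the local detectors equal $d(f)$
on every record with a nonzero Kraus operator.

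Now move the errors produced by each $h_\ell$ only as far as the end of
the step of $\ell$. On the registers of $C'$ they cross nothing but Pauli
corrections and the measurements of $\ell$. What remains at $\ell$ is
$(\rho e)\,\Pi_P(y+\beta)$, where $y$ is the reported outcome. Thus each
Kraus operator of $C$ under $f$ is a scalar multiple of the Kraus
operator of $C'$ under $F$, for the reported record.

Take $\sigma$ to consist of the local detectors and of the function
$\sigma'$ of $C'$ applied to that record. Then (i) and (ii) of
Definition \ref{d.scheme} hold with (\ref{e.DG}). The maps are linear,
as one sees by assigning every fault to its own step.
\end{proof}

\paragraph{Cutting a pattern.}
Let $d(f)=0$. On each block we place a \emph{cut} in every buffer but
the last. If the buffer contains a round disjoint from $\supp f$, the cut
is at the beginning of the first such round, and is called \emph{clean}.
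Otherwise it is in the middle of the buffer. The initial and final times
also count as clean cuts.

Each location $\ell$ of $C'$ lies between two consecutive cuts on each
of its blocks. The part $f_\ell$ of $f$ between these cuts is the
\emph{piece} of $\ell$. It lies in the rectangle of $\ell$, and the
pieces partition $f$. The cuts have two properties.
\begin{itemize}
\item[(C1)] If a cut is not clean, both adjacent pieces have size at
least $r$.
\item[(C2)] At a clean cut, the accumulated error on the block lies in
$S^\perp$.
\end{itemize}
The second holds because the following fault-free round, or the readout,
measures the syndrome of this error, and $d(f)=0$.

\begin{lemma}\label{l.cut}
Let $\cA$ be a set of locations of $C'$ such that every cut between
$\cA$ and its complement is clean. Then the union $f_\cA$ of the pieces
of $\cA$ is a closed restriction of $f$, and $d(f_\cA)=0$.
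\end{lemma}

\begin{proof}
A link between locations of $C$ belonging to different pieces crosses a
cut. At a clean cut the later location is not in $\supp f$. Hence
$f_\cA$ is closed.

On a given block, time is divided into maximal intervals belonging to
$\cA$ or to its complement. They are delimited by clean cuts, so by (C2)
the error which $f$ adds to the block during each of them lies in
$S^\perp$. During an interval of $\cA$, the patterns $f$ and $f_\cA$ have
the same faults, and their accumulated errors differ by a constant
element of $S^\perp$. During the other intervals $f_\cA$ has no faults,
and its accumulated error is a constant element of $S^\perp$.

A constant error in $S^\perp$ flips no $g_i$-gadget, and flips all the
$\bar P$-gadgets of a location equally. So each local detector of
$f_\cA$ coming from gadgets either equals that of $f$ or is zero. The
final error of $f_\cA$ is in $S^\perp$, so the readout bits vanish too.
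\end{proof}

\paragraph{The map $\cR_U$.}
A pattern $h$ in a rectangle of type $(\nu,P)$ is \emph{silent} if the
local detectors of the rectangle vanish on it, and its final accumulated
error lies in $S^\perp$ on each block. It is \emph{dangerous} if
\[
|h|\ge r\;,\qquad\text{or}\qquad h\text{ is silent and }
\psi(h)\notin\{(0,0),(P,0)\}\;.
\]
For a fault $\phi$ on $\nu$ registers of $m'$ qubits, we define
\begin{equation}\label{e.R}
(\cR_Uw)(\phi)\;=\;\sum_{P:\,(\nu,P)\in\Theta}\;
\sum_{\substack{h\text{ dangerous for }(\nu,P)\\ \psi(h)=\phi}}w(h)\;.
\end{equation}
This is a polynomial in $w$ with nonnegative integer coefficients.

Let $f$ be critical for $C$. In particular $d(f)=0$, so $f$ can be cut.
Let $F$ be the pattern of $C'$ supported on the locations with nonempty
pieces, with the faults $\psi(f_\ell)$. Some of these faults may be zero.

\emph{Each nonempty piece is dangerous.} Suppose $0<|f_\ell|<r$. By (C1)
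and Lemma \ref{l.cut} with $\cA=\{\ell\}$, the piece is closed and
$d(f_\ell)=0$. So it is silent. Since $P\,\Pi_P(y)=\pm\Pi_P(y)$, the fault
$(P,0)$ at $\ell$ is null in $C'$. If $\psi(f_\ell)$ were $(0,0)$ or
$(P,0)$, then $f_\ell$ would be null by (\ref{e.DG}). This is impossible,
as $f$ is critical.

\emph{The pattern $F$ is critical.} By (\ref{e.DG}), $D'(F)=0$ and
$G'(F)\ne0$. Suppose that $F$ has a nonempty closed null restriction,
with support $\cA$. Two locations of $C'$ separated by a cut are linked.
Hence each cut between $\cA$ and its complement is adjacent to an empty
piece, and is clean by (C1). By Lemma \ref{l.cut} and (\ref{e.DG}),
$f_\cA$ is a nonempty closed null restriction of $f$. This is again
impossible.

Finally, $f$ is determined by its pieces and
$w(f)=\prod_\ell w(f_\ell)$. The critical patterns $f$ which give rise
to a given $F$ therefore have total weight at most $(\cR_Uw)(F)$.
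Summing over $F$ proves (\ref{e.step}).

\subsection{Proof of Theorem \ref{t.step}, part (b)}

The errors (\ref{e.hook}) depend on the code which has to detect them.
However, a small pattern involves only a few of the checks, and the
others remain random. The next lemma makes this precise on one block.

\begin{lemma}\label{l.rand}
Fix $I\subset\{1,\dots,r\}$ with $|I|<r$, a vector $e^0\in V_N$, sets of
data qubits $H$ and $H_i$ for $i\in I$, and $P\in V_{m'}$. Assume that
$P=0$ or $N-|H|\ge r/2$. For uniform $U$, the error
\[
e\;=\;e^0+\sum_{i\in I}g_i|_{H_i}+\bar P|_H
\]
satisfies $\PP(e\in S^\perp\setminus S)\le6\cdot4^{|I|}\,2^{-r}$.
\end{lemma}

\begin{proof}
We regard $U$ as a symplectic map. Let $B_0$ be the span of $P$ and the
$Z_i$, $i\in I$, and let $B=UB_0$. Its dimension $a$ is at most
$|I|+1\le N-2$. Condition on the restriction of $U$ to $B_0$. This
determines $e$ and $B$.

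Suppose $e\notin B$. By Witt's theorem, $U^{-1}e$ is then uniform among
the vectors outside $B_0$ having prescribed symplectic products with
$B_0$. There are at least $2^{2N-a}-2^a\ge2^{2N-a-1}$ such vectors. Only
$2^{2N-r}$ vectors of $V_N$ commute with $Z_1,\dots,Z_r$. Consequently
\begin{equation}\label{e.r1}
\PP(e\in S^\perp\setminus B)\;\le\;2^{|I|+2-r}\;.
\end{equation}

It remains to consider the event $e\in B\setminus S$. It requires
$P\neq0$ and $e=\bar P+u$, for some $u$ in the span of the $g_i$,
$i\in I$. On the complement of $H$ this says that $\bar P$ agrees with
$e^0+\sum_ig_i|_{H_i}+u$. Now condition only on the $g_i$, $i\in I$. At
most $2^{|I|}4^{|H|}$ values of $\bar P$ meet this requirement. By Witt's
theorem, $\bar P$ is uniform among the vectors which commute with these
$g_i$ and are not in their span. There are at least $2^{2N-|I|-1}$ of
them. Hence
\begin{equation}\label{e.r2}
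\PP(e\in B\setminus S)\;\le\;2^{2|I|+1}\,4^{|H|-N}\;\le\;2^{2|I|+1-r}\;.
\end{equation}
Adding (\ref{e.r1}) and (\ref{e.r2}) proves the lemma.
\end{proof}

The locations of a rectangle do not depend on $U$. So we can fix a type
$(\nu,P)\in\Theta$ and a pattern $h$ in its rectangle, and then choose
$U$. We claim that
\begin{equation}\label{e.claim}
\PP(h\text{ is dangerous})\;\le\;24\cdot4^{|h|}\,2^{-r}\;.
\end{equation}
This is trivial if $|h|\ge r$. Assume $|h|<r$. Then one of the $r$ cycles
is disjoint from $\supp h$. Let $t_1$ be the beginning of the first such
cycle, and $t_2$ the end of the rectangle. These times do not depend on
$U$.

If $h$ is dangerous, it is silent. Hence $e_h(t_1)$ and $e_h(t_2)$ lie in
$(S^\perp)^\nu$. Moreover all $\bar P$-gadgets have the same flip, so
$\beta=[e_h(t_1),\bar P]$. If both errors belonged to
$S^\nu+\{0,\bar P\}$, we would have $\beta=0$ and
$\rho\,e_h(t_2)\in\{0,P\}$, and $h$ would not be dangerous. Therefore,
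for $t=t_1$ or $t=t_2$,
\begin{equation}\label{e.event}
e_h(t)\;\in\;(S^\perp)^\nu\setminus\bigl(S^\nu+\{0,\bar P\}\bigr)\;.
\end{equation}

Fix one of these two times. Let $I$ be the set of indices $i$ such that
some $g_i$-gadget meets $\supp h$, so that $|I|\le|h|$. By Lemma
\ref{l.gadget}, the restriction of $e_h(t)$ to each block $\alpha$ has
the form
\begin{equation}\label{e.form}
e^0_\alpha+\sum_{i\in I}g_i|_{H_{\alpha,i}}+\bar P|_{H\cap\alpha}\;,
\end{equation}
where $e^0_\alpha$ and all the sets are independent of $U$. The set $H$
is the symmetric difference of at most $3|h|$ final segments of the list
used by the $\bar P$-gadgets. So it is a union of at most $2|h|$
intervals of that list. When $\nu=2$ the list alternates between the
blocks, and the sizes of the two sets $H\cap\alpha$ differ by at most
$2|h|<2r$. The same is true of the complement of $H$.

Adding $\bar P$ to $e_h(t)$ replaces $H$ by its complement, and does not
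change the event (\ref{e.event}). We may thus assume $|H|\le\nu N/2$. It
follows that $|H\cap\alpha|\le N/2+r$ for each block. If $N\ge3r$, this
gives $N-|H\cap\alpha|\ge r/2$. If $\Theta=\{(1,\one)\}$, the term
$\bar P$ is absent. In both cases Lemma \ref{l.rand} applies to
(\ref{e.form}).

The event (\ref{e.event}) implies that (\ref{e.form}) lies in
$S^\perp\setminus S$ for some block. A union bound over two times and at
most two blocks gives (\ref{e.claim}).

Each rectangle has at most $K$ locations, so (\ref{e.R}) and
(\ref{e.claim}) yield
\[
\mathbb{E}\,\|\cR_Uw\|\;\le\;24\,|\Theta|\,2^{-r}\,(1+4\|w\|)^K
\;\le\;24\exp(1)\,|\Theta|\,2^{-r}\;.
\]
This proves (\ref{e.contr}).

\subsection{Proof of Theorem \ref{t.main}}\label{s.main}

\paragraph{The lower levels.}
Choose $m_0\ge48$ so that $7/m_0<1-R-E$ and, for all $m\ge m_0$,
\begin{equation}\label{e.m0}
576\,m^6\,2^{-\sqrt m/2}\le1\;,\qquad
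66\cdot700\,m^6\,2^{-m}\le2^{-m/2}\;.
\end{equation}
At level $j$ we use the parameters $m=Q=r=m_j$. Then
$N=m_j(m_j-2)\ge3r$, $K\le144\,m_j^6$, and the next register size is
\[
m_{j+1}\;=\;m_j(m_j-3)\;.
\]
We take for $\Theta$ the set of all types for $m_{j+1}$-circuits. Its
size is at most $2(1+6m_{j+1})^3\le700\,m_j^6$.

Put $z_0=4^{-2m_0-1}\,2^{-\sqrt{m_0}/2}$ and $w_0=w^{(z_0)}$. We choose
Clifford operators $U_j$ inductively so that the weights
$w_{j+1}=\cR_{U_j}w_j$ satisfy
\begin{equation}\label{e.ind}
\|w_j\|\;\le\;2^{-\sqrt{m_j}/2}\;.
\end{equation}
For $j=0$ this holds by the choice of $z_0$. If it holds for $j$, the
first inequality in (\ref{e.m0}) gives $4K\|w_j\|\le1$. By Theorem
\ref{t.step}(b) and the second inequality, some $U_j$ has
$\|w_{j+1}\|\le2^{-m_j/2}$. Since $m_{j+1}\le m_j^2$, this is
(\ref{e.ind}) for $j+1$.

A register of level $j$ occupies $L_j$ physical qubits, where $L_0=m_0$
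and $L_{j+1}=m_jL_j\le L_j^2$. As $m_{i+1}\ge2m_i$,
\begin{equation}\label{e.rate}
\frac{m_j}{L_j}\;=\;\prod_{i<j}\Bigl(1-\frac3{m_i}\Bigr)
\;\ge\;1-\frac6{m_0}\;.
\end{equation}

\paragraph{The top level.}
Let $n$ be large, and let $J$ be the largest index with
$L_J\le\sqrt n$. Then $L_J>n^{1/4}$. At level $J$ we replace the
parameters above by
\[
m=m_J\;,\qquad Q=\lfloor n/L_J\rfloor\;,\qquad r=\lceil En\rceil+8\;,
\qquad\Theta=\{(1,\one)\}\;.
\]
By (\ref{e.rate}), $N\ge(1-7/m_0)\,n$ for large $n$, and so
$k=N-r\ge Rn$. Now $K\le144\,n^5$, while (\ref{e.ind}) and
(\ref{e.rate}) give $\|w_J\|\le2^{-n^{1/8}/3}$. Theorem \ref{t.step}(b)
therefore applies for large $n$. We choose $U_J$ anew, with
\begin{equation}\label{e.top}
\|\cR_{U_J}w_J\|\;\le\;66\cdot2^{-r}\;\le\;2^{-En-1}\;.
\end{equation}

Let $C_{J+1}$ be the trivial scheme with $k$ qubits and $T$ layers, and
let $C_j=\cT_{U_j}C_{j+1}$ for $j=J,\dots,0$. Then $C_0$ is a storage
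scheme on $QL_J\le n$ qubits. Apart from its corrections, it repeats one
circuit $T$ times. The top level multiplies the number of layers by at
most $48n^4$, and a level $j<J$ by at most $48m_j^5\le m_j^6$. So the
repeated circuit has at most $48n^4L_J^6\le48n^7$ layers.

\paragraph{The enumerator.}
Keep the $U_j$ fixed and put
\[
\zeta(z)\;=\;\bigl\|\cR_{U_J}\cdots\cR_{U_0}w^{(z)}\bigr\|\;.
\]
This is a polynomial with nonnegative \emph{integer} coefficients, and
$\zeta(z_0)\le2^{-En-1}$ by (\ref{e.top}). Each monomial $z^q$ occurring
in it thus satisfies $z_0^q\le2^{-En}$. In other words $q\ge2cn$, where
$c=E/(2\log_2(1/z_0))$. It follows that
\begin{equation}\label{e.zeta}
\zeta(z)\;\le\;2^{-En-1}(z/z_0)^{2cn}\qquad(z\le z_0)\;.
\end{equation}
The trivial scheme has $T$ locations, and its critical patterns are
nonempty. Iterating (\ref{e.step}), we obtain
\begin{equation}\label{e.W0}
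W(C_0,w^{(z)})\;\le\;(1+\zeta(z))^T-1\;\le\;2T\zeta(z)
\end{equation}
whenever $T\zeta(z)\le1$.

\paragraph{The physical circuit.}
A location of $C_0$ which measures $P\ne\one$ involves at most $2m_0$
consecutive qubits. We implement it by a nearest-neighbor Clifford
circuit mapping $P$ to $Z$ on one qubit, a measurement of that qubit, and
the inverse circuit. An idle location is implemented by identity gates
and reports $0$. Pad all these circuits to a common depth, depending only
on $m_0$. Then each location of $C_0$ contains at most $\kappa$ physical
locations, for a constant $\kappa$. Unused qubits are left idle and
ignored. This proves (a).

The corrections are not applied. Instead, the decoder goes through the
record in chronological order and keeps track of the product of the
omitted corrections. By (\ref{e.comm}), this product tells it which later
outcomes to flip. It applies the product at the end, performs the
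readout of $C_0$, and runs the minimum-weight decoder. Under any Pauli
faults, this reproduces the Kraus operators of $C_0$ up to phases.

Let $\cF_0$ be the set of locations of $C_0$ which contain a faulty
physical location. By a union bound, $\cF_0$ is local stochastic of
strength $\kappa\eps$. Put $\eps_0=z_0^2/(4\kappa)$ and
$z=2\sqrt{\kappa\eps}$, so that $z/z_0=\sqrt{\eps/\eps_0}$. Proposition
\ref{p.dec}, (\ref{e.zeta}) and (\ref{e.W0}) show that, outside an event
of probability at most (\ref{e.main}),
\begin{equation}\label{e.good}
G(\hat f)=G(f)\quad\text{for all patterns $f$ supported in }\cF_0\;.
\end{equation}
(If $T\zeta(z)>1$, the bound (\ref{e.main}) exceeds $1$.)

It remains to check that (\ref{e.good}) makes the physical faults
harmless. A Kraus operator of a faulty gate is a linear combination of
the ideal gate followed by Pauli operators, with coefficients acting on
the environment. Similarly, a Kraus operator of a faulty measurement
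reporting $y$ is such a combination of the operators $e\,\Pi_Z(y+b)$,
because $\Pi_Z(0)+\Pi_Z(1)=\one$. Each term of the resulting expansion
amounts to a pattern $f$ of $C_0$ supported in $\cF_0$.

Fix a record. By Definition \ref{d.scheme} and (\ref{e.good}), each term
acts on the $k$ stored qubits, after decoding, as a scalar. Hence every
Kraus operator of the whole process is the identity on these qubits,
tensored with an operator on the environment. The process preserves the
trace, so it is the identity channel. This proves (b).

\subsection{Proofs of Proposition \ref{p.opt} and Corollary \ref{r.cost}}

A time step has at most $n$ locations. The probability that all the
locations of some step are faulty is therefore at least
\[
1-(1-\eps^n)^t\;\ge\;\tfrac12\min\{1,t\eps^n\}\;.
\]
Let the input be maximally entangled with a reference system. After such
a step, the reference is not entangled with the line and the classical
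record. The final state is then separable, and its overlap with the
maximally entangled state is at most $2^{-k}\le1/2$. This proves the
proposition.

For the corollary, apply Theorem \ref{t.main} with $R=E=1/3$ and $T=t$.
Any $n\ge\max\{n_0,\,3k,\,3\log_2(t/\delta)\}$ suffices. Conversely,
$n\ge k$ because the encoding is an isometry. A failure probability at
most $\delta$ implies entanglement fidelity at least $1-\delta$, so the
proposition gives $n\ge\log(t/4\delta)/\log(1/\eps)$. As $k\geq1$, these
two bounds show that $n$ is at least a constant times $k+\log(t/\delta)$.

\end{document}
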